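\documentclass[11pt]{amsart}
\usepackage{amsmath,amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\da}{\dashrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\D}{\mathsf{Dir}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\om}{\omega}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Mor}{\on{Mor}}
\newcommand{\Path}{\on{Path}}
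\newcommand{\Map}{\on{Map}}
\newcommand{\Lag}{\on{Lag}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\ran}{\on{ran}}
\newcommand{\rk}{\on{rank}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}

\begin{document}

\title{Dirac structures and real $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Meinrenken constructed a functor from Dirac structures and strong Dirac morphisms to Dixmier-Douady bundles. We determine the universal functor of this kind. Over a compact $G$-space $M$, the classifying space of the category of Dirac structures is the space representing $KO_G^{-1}(M)$. After stabilization by symplectic representations, the space of strong Dirac morphisms is the corresponding path space. For trivial $G$ we find the optimal range of dimensions in which no stabilization is needed. As applications, we show that the Dixmier-Douady bundle and the parity are complete stable invariants up to dimension six, but not in dimension seven, and we obtain constraints in all degrees on spaces with group valued moment maps.
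\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
It is a classical fact that a symplectic structure on a vector bundle $V\to M$ is the same thing, up to homotopy, as a complex structure. The associated $\on{Spin}_c$-structure retains only a small part of this information. Indeed, $\on{Spin}_c$-structures form a torsor under $H^0(M,\Z_2)\times H^2(M,\Z)$, whereas by Bott periodicity stable complex structures form a torsor under $KO^{-2}(M)$.

Alekseev and Meinrenken \cite{AM} extended the passage from symplectic structures to $\on{Spin}_c$-structures to all \emph{Dirac structures}, that is, Lagrangian sub-bundles $E\subset V\oplus V^*$. Their main result \cite[Theorem 5.7]{AM} is a functor, taking $E$ to a Dixmier-Douady bundle $\A_E$, and a strong Dirac morphism $E\da E'$ to a 2-isomorphism class of Morita morphisms $\A_E\da\A_{E'}$. It provides twisted $\on{Spin}_c$-structures on q-Hamiltonian spaces. Loizides, Meinrenken and Song \cite{LMS} later obtained such structures from complex structures on the completed tangent bundles of loop group spaces. The functor gives obstructions, in degrees at most three, to the existence of a strong Dirac morphism and to the existence of a homotopy between two of them.

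In this paper we find the full set of stable obstructions. Let $G$ be a compact Lie group, $M$ a compact $G$-space, and $\cL$ the space of equivariant maps from $M$ to the stable orthogonal group, so that $\pi_k(\cL)=KO_G^{-1-k}(M)$. A Dirac structure gives a point of $\cL$, and a strong Dirac morphism gives a path. These two constructions are contained in \cite{AM}, and they define a map
\begin{equation}\label{eq:sigma}
\sigma\colon \Mor(E,E')\to\Path(E,E')
\end{equation}
from the space of strong Dirac morphisms to a space of paths in $\cL$.

Our first result, Theorem \ref{th:stable}, says that $\sigma$ becomes a weak homotopy equivalence when symplectic representations $W$ are added to the source:
\begin{equation}\label{eq:intro1}
\on{colim}_W\Mor(E\oplus W,E')\simeq\Path(E,E').
\end{equation}
Thus a strong Dirac morphism $E\oplus W\da E'$ exists for some $W$ \emph{if and only if} $[E]=[E']$ in $KO_G^{-1}(M)$, and the stable homotopy classes of such morphisms then form a torsor under $KO_G^{-2}(M)$. In Theorem \ref{th:class} we deduce that the topological category of Dirac structures and strong Dirac morphisms has classifying space
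\begin{equation}\label{eq:intro2}
B\D_G(M)\simeq\cL.
\end{equation}
This gives a refinement of the functor of \cite{AM} that is coherent to all orders. It cannot be refined further, since every homotopy invariant functor with values in a groupoid factors through it.

Our second result, Theorem \ref{th:range}, removes the stabilization. Let $G$ be trivial, and suppose that the projection of $E$ to $V$ has rank at least $r$ everywhere, with the parity of $r$. Let $q\geq 1$ have the same parity, with $\rk V'\le q+1$. Then
\begin{equation}\label{eq:intro3}
\sigma\ \text{ is }\ (r-q+1-\dim M)\text{-connected}.
\end{equation}
No constant rank assumption is made, although the spaces $\Mor(E_m,E'_m)$ are singular in general and their homotopy type jumps with $m$. We show that the bound is optimal for all $r\ge q$. We also show that $\rk V'$ cannot be replaced with the rank of the projection $E'\to V'$, and that there is no such range for general $G$.

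The method behind \eqref{eq:intro1} comes from the work of Giroux \cite{Gir} and Latour \cite{Lat} on generating functions, in which linear reduction becomes a fibration after stabilization. See also Barge-Lannes \cite{BL} and Abouzaid-Courte-Guillermou-Kragh \cite[Section 2.2]{ACGK}. This is a known route to Bott periodicity. For $E=V$ and $V'=0$, \eqref{eq:intro1} is the classical description of stable complex structures on $V$. The proof of \eqref{eq:intro3} needs different tools, namely Michael's selection theorem \cite{Mic} and the retraction onto minimal vectors of Neeman \cite{Nee} and Richardson-Slodowy \cite{RS}.

Section \ref{sec:dirac} sets up the map \eqref{eq:sigma}. Section \ref{sec:paths} proves \eqref{eq:intro1} and \eqref{eq:intro2}, and Section \ref{sec:range} proves \eqref{eq:intro3} together with its sharpness. In Section \ref{sec:dd} we recover the Dixmier-Douady functor and determine how much it detects. Section \ref{sec:qham} contains the applications to q-Hamiltonian spaces. Two appendices supply the lifting results used in Section \ref{sec:range}.

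\section{Dirac structures and the stable orthogonal group}\label{sec:dirac}
Throughout, $G$ is a compact Lie group and $M$ is a compact metrizable $G$-space. Bundles, metrics, forms and bundle maps are continuous and equivariant, and spaces of sections carry the uniform topology. As in \cite{AM}, integrability plays no role. A map is \emph{$n$-connected} if its homotopy fibers are $(n-1)$-connected. For $n=0$ this means surjectivity on $\pi_0$, and for $n<0$ it is no condition.

\subsection{Dirac morphisms}
We use the conventions of \cite[Section 2]{AM}. Put $\VV=V\oplus V^*$. A morphism $f=(\Theta,\om)\colon\VV\da\VV'$ consists of a bundle map $\Theta\colon V\to V'$ and a 2-form $\om$ on $V$. It defines the relation
\[ (v,\alpha)\sim(v',\alpha')\ \Leftrightarrow\ v'=\Theta v,\quad \alpha=\iota_v\om+\Theta^*\alpha',\]
and morphisms compose by $(\Theta',\om')\circ(\Theta,\om)=(\Theta'\Theta,\,\om+\Theta^*\om')$. We write $f_*E$ for the forward image of a Lagrangian sub-bundle $E$; it is Lagrangian in each fiber. If $E$ has zero intersection with
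\[\ker f=\{(v,\iota_v\om)\mid \Theta v=0\},\]
then $f_*E$ is a sub-bundle, depending continuously on $f$ and $E$, and $f$ is called a \emph{strong Dirac morphism} $E\da f_*E$. Strong Dirac morphisms are closed under composition and direct sums. Let $\Mor(E,E')$ be the space of strong Dirac morphisms $E\da E'$ covering the identity of $M$. A morphism covering a map $\Phi\colon M\to M'$ is just an element of $\Mor(E,\Phi^*E')$, so nothing is lost by fixing the base.

We regard $V$ and $V^*$ as Dirac structures in $\VV$. We put $E^\om=(I,\om)_*E$, and denote by $\ran(E_m)$ the projection of $E_m$ to $V_m$. The \emph{parity} of $E_m$ is that of $\dim\ran(E_m)$; it is locally constant and is preserved by strong Dirac morphisms. A bivector $\pi\colon V^*\to V$ has the graph $\Gr(\pi)=\{(\pi\alpha,\alpha)\}$. Any $(\Theta,0)$ is a strong Dirac morphism from $\Gr(\pi)$ to $\Gr(\Theta_*\pi)$, where $\Theta_*\pi=\Theta\pi\Theta^*$.

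Given a metric on $V$, Dirac structures correspond to sections $A$ of $\OO(V)$ by
\[E_A=\{((I-A^{-1})v,\ \tfrac12(I+A^{-1})v)\mid v\in V\}.\]
Here $E_I=V^*$ and $E_{-I}=V$. Moreover $E_A=\kappa(A)V^*$ for a natural homomorphism $\kappa\colon\OO(V)\to\OO(\VV)$; see \cite[Section 2.4]{AM}.

\subsection{The class of a Dirac structure}
Fix orthogonal representations $0=U_0\subset U_1\subset\cdots$ of $G$ such that every finite-dimensional real representation embeds in some $U_n$. Every equivariant vector bundle over $M$ then embeds in some $M\times U_n$ \cite{Seg1}. Put
\[\cL_n=\Map_G(M,\Lag(\UU_n))=\Map_G(M,\OO(U_n)),\qquad \cL=\bigcup_n\cL_n.\]
The inclusions are given by forward images, or equivalently by $A\mapsto A\oplus I$. The clutching construction gives the standard identification
\[\pi_k(\cL)=KO_G^{-1-k}(M).\]
All increasing unions in this paper are taken along closed embeddings of metrizable spaces, with the colimit topology. Hence every compact subset lies in a finite stage.

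Let $\cH_n(E)$ be the space of morphisms $h\colon\VV\da M\times\UU_n$ with $E\cap\ker h=0$, and let $\cH(E)=\bigcup_n\cH_n(E)$. Define
\[p\colon\cH(E)\to\cL,\qquad p(h)=h_*E.\]
Any $f\in\Mor(E,E')$ gives a map $\cH(E')\to\cH(E)$, $h'\mapsto h'\circ f$, which commutes with $p$. Thus $\cH$ is a strict contravariant functor to spaces over $\cL$.

\begin{lemma}\label{lem:contr}
The space $\cH(E)$ is weakly contractible.
\end{lemma}
\begin{proof}
Given $n$, choose an injective bundle map $e\colon V\to M\times U_{n'}$ with range orthogonal to $U_n$. Deform $(\Theta,\om)\in\cH_n(E)$ first through $(\Theta+se,\om)$ and then through $((1-s)\Theta+e,(1-s)\om)$, for $0\le s\le1$. After the initial time the bundle maps are injective, so the kernels are zero. This contracts $\cH_n(E)$ inside $\cH_{n'}(E)$ to the point $(e,0)$.
\end{proof}

Hence $p(\cH(E))$ lies in one component of $\cL$, denoted $[E]\in KO_G^{-1}(M)$. For $E=E_A$ this is the usual class $[V,A]$ of a bundle with an automorphism.

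\subsection{The standard path}\label{subsec:path}
Given $E,E'$, fix isometric embeddings $j,j'$ of $V,V'$ in some $M\times U_n$, with orthogonal ranges. Let $\Path(E,E')$ be the space of paths in $\cL$ from $(j,0)_*E$ to $(j',0)_*E'$. For $f=(\Theta,\om)\in\Mor(E,E')$,
\begin{equation}\label{eq:ht}
h_t=\big((1-t)j+tj'\Theta,\ t\om\big)
\end{equation}
is a path in $\cH(E)$ from $(j,0)$ to $(j',0)\circ f$. We define \eqref{eq:sigma} by $\sigma(f)(t)=p(h_t)$. This is the standard path of \cite[Section 2.2]{AM}. The two-parameter family constructed there is a homotopy, relative to the end points, between $\sigma(f'\circ f)$ and the concatenation of $\sigma(f)$ and $\sigma(f')$. It is defined pointwise on $M$ and is continuous in all the data.

\section{From paths to Dirac morphisms}\label{sec:paths}
\subsection{Stable morphisms}
Let $W$ be a unitary representation of $G$, with its symplectic form $\om_W$. We also write $W$ for the constant Dirac structure $M\times W\subset M\times\WW$. For every $E$ there is a strong Dirac morphism
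\[\varepsilon_W=(\on{pr}_V,\om_W)\colon E\oplus W\da E.\]
Put $W_n=U_n\otimes\C$. Using precomposition with these morphisms, define
\[\Mor^\st(E,E')=\bigcup_n\Mor(E\oplus W_n,E'),\qquad \cH^\st(E)=\bigcup_n\cH_n(E\oplus W_n).\]
The space $\cH^\st(E)$ is weakly contractible by Lemma \ref{lem:contr}, and $p$ extends to it. For $L\in\cL$, let $F(E,L)$ be the homotopy fiber of $p\colon\cH^\st(E)\to\cL$. Its points are pairs $(h,\gamma)$, where $\gamma$ is a path from $p(h)$ to $L$.

\begin{theorem}\label{th:stable}
Let $E,E'$ be Dirac structures over $M$.
\begin{enumerate}
\item[(a)] For every $h'\in\cH(E')$, the map
\[\Mor^\st(E,E')\to F(E,p(h')),\qquad f\mapsto(h'\circ f,\ \mathrm{const})\]
is a weak homotopy equivalence.
\item[(b)] There is a weak equivalence $\Mor^\st(E,E')\simeq\Path(E,E')$, under which the inclusion of $\Mor(E,E')$ corresponds to $\sigma$.
\item[(c)] Composition with any strong Dirac morphism $E'\da E''$ is a weak equivalence $\Mor^\st(E,E')\to\Mor^\st(E,E'')$.
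\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:complete}
One has $[E]=[E']$ if and only if there is a strong Dirac morphism $E\oplus W\da E'$ for some unitary representation $W$. In this case $\pi_0\Mor^\st(E,E')$ is a torsor under $KO_G^{-2}(M)$, and $\pi_k\Mor^\st(E,E')\cong KO_G^{-2-k}(M)$ for $k\ge1$.
\end{corollary}

The corollary is immediate from (b). The proof of the theorem follows the pattern of \cite{Gir,Lat}, as presented in \cite[Section 2.2]{ACGK}.

\subsection{The lifting property}
We first realize small orthogonal transformations of $\UU$ by stable morphisms.

\begin{lemma}\label{lem:gen}
Let $U$ be an orthogonal representation and $W=U\otimes\C$. Let $\mathcal O\subset\OO(\UU)$ be the open set of all $g$ with $gU^*\cap U=0$. There is a continuous, equivariant family of morphisms $k_g\colon\UU\oplus\WW\da\UU$, $g\in\mathcal O$, such that $k_I=\varepsilon_W$, and such that $k_g$ is a strong Dirac morphism $L\oplus W\da gL$ for every $L\in\Lag(\UU)$.
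\end{lemma}
\begin{proof}
Write $gU^*=\Gr(\pi)$, and put $b_\pi(v,\alpha)=(v+\pi\alpha,\alpha)$. The orthogonal transformation $b_\pi^{-1}g$ preserves $U^*$. Its graph is therefore the relation defined by a unique invertible morphism $(T,\nu)\colon\UU\da\UU$.

Identify $W$ with $U\oplus U^*$ in such a way that the bivector $\pi_W=-\om_W^{-1}$ is $\pi_W(\xi,u)=(u,-\xi)$. Define $\theta\colon W\to U$ by
\[\theta(u,\xi)=\|\pi\|^{1/2}\,u-\tfrac12\|\pi\|^{-1/2}\,\pi\xi,\]
with $\theta=0$ if $\pi=0$. Then $\theta$ is a continuous, equivariant function of $\pi$, and $\theta\pi_W\theta^*=\pi$. Under the morphism $(I+\theta,\om_W)\colon\UU\oplus\WW\da\UU$, the element $((v,\alpha),(w,0))$ is related to $(v',\alpha')$ if and only if
\[\alpha'=\alpha,\qquad w=\pi_W\theta^*\alpha,\qquad v'=v+\theta w=v+\pi\alpha.\]
Hence this is a strong Dirac morphism $L\oplus W\da b_\pi L$ for every $L$. Take $k_g=(I+\theta,\om_W)\circ((T,\nu)\oplus\on{id}_\WW)$.
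\end{proof}

\begin{proposition}\label{prop:serre}
The map $p\colon\cH^\st(E)\to\cL$ is a Serre fibration.
\end{proposition}
\begin{proof}
Let $D$ be a disk, $h\colon D\to\cH^\st(E)$ a map, and $L_t\colon D\to\cL$ a homotopy with $L_0=p\circ h$. Choose $n$ so that these take values in $\cH_n(E\oplus W_n)$ and $\cL_n$. Write $L_t=E_{A_t}$ and $g_t=\kappa(A_tA_0^{-1})$, so that $L_t=g_tL_0$. Since $M\times D$ is compact, there is a subdivision $0=t_0<\dots<t_l=1$ such that
\[g_t^{(i)}=g_{\min(t,t_i)}\ g_{\min(t,t_{i-1})}^{-1}\]
takes values in $\mathcal O\subset\OO(\UU_n)$ for all $i,t$. We have $g_t=g_t^{(l)}\cdots g_t^{(1)}$ and $g_0^{(i)}=I$. Put $h_t^{(0)}=h$ and
\[h_t^{(i)}=k_{g_t^{(i)}}\circ\big(h_t^{(i-1)}\oplus\on{id}_{\WW_n}\big).\]
By Lemma \ref{lem:gen}, $h_t^{(l)}$ is a strong Dirac morphism $E\oplus W_n\oplus W_n^{\oplus l}\da L_t$, and $h_0^{(l)}=h\circ\varepsilon_{W_n^{\oplus l}}$. Embed $W_n^{\oplus l}$ unitarily in the orthogonal complement of $W_n$ in some $W_{n'}$, and stabilize by the remaining summand. The result is a lift of $L_t$ starting at $h$.
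\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
(a) A path in $\cH(E')$ identifies the homotopy fibers at its end points, and gives a homotopy between the two maps in question. By Lemma \ref{lem:contr} we may thus take $h'=(j',0)$. For large $n$ write $M\times U_n=V'\oplus C_n$ orthogonally. Then
\[p^{-1}(p(h'))=\bigcup_n\Mor(E\oplus W_n,\ E'\oplus C_n^*).\]
For all $s\in[0,1]$, the morphism $(I\oplus sI,0)$ is a strong Dirac morphism from $E'\oplus C_n^*$ to itself. Composition with these morphisms is compatible with increasing $n$, and is a deformation retraction of $p^{-1}(p(h'))$ onto $\Mor^\st(E,E')$. By Proposition \ref{prop:serre}, the inclusion of the fiber in the homotopy fiber is a weak equivalence.

(b) Keep $h'=(j',0)$. Since $\cH^\st(E)$ is weakly contractible, the map
\[\Path(E,E')\to F(E,p(h')),\qquad\gamma\mapsto((j,0),\gamma)\]
is a weak equivalence. Together with (a) this gives the equivalence in (b). The two resulting maps $\Mor(E,E')\to F(E,p(h'))$ are homotopic by $f\mapsto(h_s,\sigma(f)|_{[s,1]})$, with $h_s$ as in \eqref{eq:ht}.

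(c) Given $f'\colon E'\da E''$, apply (a) to some $h''\in\cH(E'')$ and to $h'=h''\circ f'$.
\end{proof}

\subsection{The classifying space}
Let $\D=\D_G(M)$ be the category of Dirac structures over $M$, with morphism spaces $\Mor(E,E')$. To make it small we take the bundles $V$ to be sub-bundles of the $M\times U_n$. The set of objects is discrete.

In this subsection all spaces are replaced by their singular simplicial sets. For a contravariant functor $Y$ and a covariant functor $X$ on $\D$, let $B(Y,\D,X)$ be the two-sided bar construction \cite{May}. Thus $B\D=B(*,\D,*)$. The bar construction preserves objectwise weak equivalences, and has the following standard properties.
\begin{enumerate}
\item[(i)] The evaluation map $B(Y,\D,\Mor(E,\cdot))\to Y(E)$ is a weak equivalence.
\item[(ii)] If $X$ takes all morphisms to weak equivalences, then the fiber $X(E')$ of $B(Y,\D,X)\to B(Y,\D,*)$ over a vertex of $Y(E')$ is also its homotopy fiber. This follows from \cite[Proposition 1.6]{Seg2}.
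\end{enumerate}

\begin{theorem}\label{th:class}
The natural maps $B\D_G(M)\leftarrow B(\cH,\D,*)\xrightarrow{\,p\,}\cL$ are weak equivalences. In particular, $\pi_kB\D_G(M)\cong KO_G^{-1-k}(M)$ for all $k\ge0$.
\end{theorem}
\begin{proof}
For the first map this follows from Lemma \ref{lem:contr}. Fix $E$, put $X=\Mor^\st(E,\cdot)$, and consider the commutative square
\[\begin{CD}
B(\cH,\D,X)@>>>\cH^\st(E)\\
@VVV @VV{p}V\\
B(\cH,\D,*)@>>{p}>\cL
\end{CD}\]
whose top map is given by composition. By (i), applied to each $E\oplus W_n$, the top map is a weak equivalence. So both upper spaces are weakly contractible. By (ii) and Theorem \ref{th:stable}(c), the left homotopy fiber over $h'\in\cH(E')$ is $X(E')$. By Theorem \ref{th:stable}(a), it maps to the right homotopy fiber by a weak equivalence. For $E'=E$ these homotopy fibers are the loop spaces of the two lower spaces. Since $E$ is arbitrary, the bottom map is an isomorphism on all $\pi_k$, $k\geq1$, at all base points.

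It is onto on $\pi_0$, since each point of $\cL$ is itself a Dirac structure. If $[E]=[E']$, then Corollary \ref{cor:complete} gives morphisms from some $E\oplus W$ to both $E$ and $E'$. This proves injectivity on $\pi_0$.
\end{proof}

Choose $h_E\in\cH(E)$ for each $E$. Send $E$ to $p(h_E)$, and send $f\colon E\da E'$ to the image under $p$ of a path from $h_E$ to $h_{E'}\circ f$. By Lemma \ref{lem:contr} this is a well-defined functor from $\D$ to the fundamental groupoid $\Pi_1\cL$.

\begin{corollary}\label{cor:universal}
Every functor from $\D_G(M)$ to a groupoid which identifies homotopic morphisms factors through $\D_G(M)\to\Pi_1\cL$, uniquely up to natural isomorphism.
\end{corollary}
\begin{proof}
The groupoid obtained from the homotopy category of $\D$ by inverting all morphisms is equivalent to $\Pi_1B\D$. Apply Theorem \ref{th:class}.
\end{proof}

\section{The stable range}\label{sec:range}
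In this section $G$ is trivial, and $\dim M$ denotes the covering dimension.

\subsection{The connectivity estimate}
\begin{theorem}\label{th:range}
Let $\dim M\le d$, and let $r\ge q\ge1$ be integers of the same parity. Suppose that $\dim\ran(E_m)\ge r$ and $\dim\ran(E_m)\equiv r\bmod 2$ for all $m$. Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $\rk V'\le q+1$;
\item[(ii)] $\dim\ran(E_m)=r$ and $\dim\ran(E'_m)\le q$ for all $m$.
\end{enumerate}
Then $\sigma\colon\Mor(E,E')\to\Path(E,E')$ is $(r-q+1-d)$-connected.
\end{theorem}

Thus, for $d\le r-q+1$, a strong Dirac morphism $E\da E'$ exists if and only if $[E]=[E']$. For $d\le r-q$, the homotopy classes of such morphisms then form a torsor under $KO^{-2}(M)$. Applied to $E\oplus\C^n$, the theorem bounds the stabilization needed in Corollary \ref{cor:complete}.

The proof will split off, locally on $M$, a summand of $E'$ of the form $R\subset R\oplus R^*$. We begin with morphisms into such a summand.

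\subsection{Morphisms to a vector space}
Let $R$ be a vector space of dimension $r'$, viewed as a constant Dirac structure. We write $Z(E,E')\to M$ for the space with fibers $\Mor(E_m,E'_m)$, topologized as a subset of $\on{Hom}(V,V')\oplus\wedge^2V^*$. Its space of sections is $\Mor(E,E')$.

Call a map a \emph{local projection} if, near each point of its domain, it is isomorphic to a projection $Y_0\times B\to Y_0$, with $Y_0$ open in the target and $B$ an open ball in a Banach space. Local projections are closed under composition and pull-back.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] A morphism $(\Theta,\om)$ is a strong Dirac morphism $E\da R$ if and only if $\Theta$ maps $K=E^\om\cap V$ isomorphically onto $R$. In this case $V=K\oplus N$ with $N=\ker\Theta$, and
\[E^\om=K\oplus\Gr(\pi)\]
for a bivector $\pi$ on $N$, of rank $\dim\ran(E_m)-r'$ at $m$.
\item[(b)] The map $Z(E,R)\to M$ is a local projection.
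\end{enumerate}
\end{lemma}
\begin{proof}
(a) The forward image of $E$ meets $R$ in $\Theta(K)$, and $E\cap\ker(\Theta,\om)\cong K\cap\ker\Theta$. This gives the first claim. Since $K\subset E^\om\subset K^\perp=K\oplus N\oplus N^*$, we have $E^\om=K\oplus E_1$ with $E_1\subset N\oplus N^*$ Lagrangian. As $E_1\cap N=0$, it is the graph of a bivector. The rank formula follows from $\ran(E_m^\om)=\ran(E_m)$.

(b) Consider triples $(\tau,\Theta,\om)$ over points $m\in M$. Here $\tau=(a,b)\colon R\to E_m\subset V_m\oplus V_m^*$ is linear with $a$ injective, and
\[\Theta a=I,\qquad \iota_{ax}\om=bx\quad(x\in R).\]
These equations for $(\Theta,\om)$ have constant rank. They are solvable because $\langle bx,ay\rangle$ is skew-symmetric. So the triples form an affine bundle over an open subset of $\on{Hom}(R,E)$. By (a), taking $a=(\Theta|_K)^{-1}$ identifies $Z(E,R)$ with the open subset on which $\dim(E_m^\om\cap V_m)\le r'$.
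\end{proof}

\begin{lemma}\label{lem:point}
Let $M$ be a point, and suppose $\dim\ran(E)=r'+2k\geq 1$ with $k\ge0$. Then
\[\Mor(E,R)\simeq\OO(r'+2k)/\U(k),\]
compatibly with stabilization. The map $\sigma\colon\Mor(E,R)\to\Path(E,R)$ is $(2k+1)$-connected if $r'\ge1$, and $(2k-1)$-connected if $r'=0$.
\end{lemma}
\begin{proof}
Put $Q=\ran(E)$. There is a 2-form $\epsilon$ on $Q$ with $E=\{(v,\alpha)\mid v\in Q,\ \alpha|_Q=\iota_v\epsilon\}$, and $E^\om\cap V=\ker(\om|_Q-\epsilon)$. By Lemma \ref{lem:split}(a), the map $(\Theta,\om)\mapsto(\Theta|_Q,\om|_Q-\epsilon)$ is an affine bundle $\Mor(E,R)\to\Mor(Q,R)$. The space $\Mor(Q,R)$ consists of all $(\Theta,\om)$ with $\Theta$ onto and $Q=\ker\Theta\oplus\ker\om$. It is therefore
\[\on{GL}(r'+2k,\R)/\on{Sp}(2k,\R)\simeq\OO(r'+2k)/\U(k).\]
Stabilization by $\C$ replaces $k$ with $k+1$.

By Theorem \ref{th:stable}(b), $\sigma$ is identified with $\OO(r'+2k)/\U(k)\to\OO/\U$. This has the same homotopy fiber as $\U/\U(k)\to\OO/\OO(r'+2k)$. Since $\U/\U(k)$ is $2k$-connected and $\OO/\OO(n)$ is $(n-1)$-connected, the fiber is $\min(2k,r'+2k-2)$-connected. This proves the claim for $r'\ne1$. The case $r'=1$ reduces to $r'=0$ by the homeomorphism $\OO(2k+1)/\U(k)\cong\OO(2k+2)/\U(k+1)$, which is compatible with stabilization.
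\end{proof}

Suppose now that $\rho=(\Theta',\om')\colon E'\da R$ is a strong Dirac morphism, and write $(E')^{\om'}=K'\oplus\Gr(\pi')$ with $\pi'$ a bivector on $N'=\ker\Theta'$. Apply Lemma \ref{lem:split}(a) to the tautological morphism over $Z(E,R)$. This gives vector bundles $K,N$ over $Z(E,R)$ and a bivector $\pi$ on $N$.

\begin{lemma}\label{lem:poisson}
The map $\rho_*\colon Z(E,E')\to Z(E,R)$, $f\mapsto\rho\circ f$, identifies $Z(E,E')$ with the space of fiberwise linear maps $\theta\colon N\to N'$ over $Z(E,R)$ satisfying $\theta_*\pi=\pi'$.
\end{lemma}
\begin{proof}
Fix $(\Theta_1,\om_1)\in Z(E,R)$. A morphism $f=(\Theta,\om)$ with $\rho\circ f=(\Theta_1,\om_1)$ is determined by $\Theta$, subject to $\Theta'\Theta=\Theta_1$. We have $(I,\om')\circ f=(\Theta,0)\circ(I,\om_1)$. Hence $f$ is a strong Dirac morphism $E\da E'$ if and only if
\[(\Theta,0)\colon K\oplus\Gr(\pi)\da K'\oplus\Gr(\pi')\]
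is one. This forces $\Theta(K)\subset K'$, so that $\Theta|_K$ is the isomorphism $(\Theta'|_{K'})^{-1}\Theta_1|_K$. The equation $\Theta'\Theta=\Theta_1$ also gives $\Theta(N)\subset N'$. The only remaining datum is $\theta=\Theta|_N$, and the only remaining condition is $\theta_*\pi=\pi'$.
\end{proof}

\subsection{Proof of Theorem \ref{th:range}}
Put $c=r-q+1$. If the parities of $E,E'$ differ at some point, both spaces are empty. So assume that they agree. Take $U_n=\R^n$. It suffices to prove the claim for paths in $\cL_n$ in place of $\cL$, for all large $n$. We take $n\ge c+3$, and so large that $j\oplus j'$ extends to an isometric embedding of $V\oplus V'\oplus\R^q$. Since $\OO(n)\to\OO$ is $(n-1)$-connected, Lemma \ref{lem:point} applies to paths in $\OO(n)$ as far as $c$-connectivity is concerned.

Let $P\to M$ have as its fiber the space of paths in $\Lag(\UU_n)=\OO(n)$ from $(j,0)_*E_m$ to $(j',0)_*E'_m$. Put $Z=Z(E,E')$. Then $\sigma$ is induced by a map $\sigma\colon Z\to P$ over $M$. We use the terminology of Appendix \ref{app:flex}. By Lemma \ref{lem:sections}, it suffices to show that the fiberwise mapping path space $\widehat Z_\sigma\to P$ is $c$-flexible. By Lemma \ref{lem:flex}(c), we may replace $M$ with a small compact neighborhood of a given point $m_0$.

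Let $R=\R^{r'}$ with $r'=\dim\ran(E'_{m_0})$. Then $r'\equiv q\bmod2$, so $r'\le q$ under either hypothesis. The space $\Mor(E'_{m_0},R)$ is non-empty, by Lemma \ref{lem:point} if $r'>0$ and by Lemma \ref{lem:split}(a) if $r'=0$. After shrinking $M$, Lemma \ref{lem:split}(b) gives a strong Dirac morphism $\rho\colon E'\da R$.

Put $Y=Z(E,R)$. Define $\phi\colon Y\to P$ by sending $f_1$ to the path $\sigma(f_1)$ followed by the reverse of $\sigma(\rho)$. By Section \ref{subsec:path}, $\sigma$ is homotopic over $M$ to $\phi\circ\rho_*$. Hence $\widehat Z_\sigma$ is homotopy equivalent over $P$ to $\widehat Z_{\phi\circ\rho_*}=Z\times_Y\widehat Y_\phi$. By Lemma \ref{lem:flex}(a),(b), it remains to show that $Z\to Y$ and $\widehat Y_\phi\to P$ are $c$-flexible.

For $Z\to Y$, use Lemma \ref{lem:poisson}, and put $s=r-r'$ and $e=q-r'$. These are even integers with $s\ge e\ge0$ and $s-e+1=c$. We have $\rk\pi\ge s$. Under (i), $\rk N'\le e+1$. Under (ii), $\rk\pi=s$ and $\rk\pi'\le e$. So Proposition \ref{prop:poisson} applies.

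For $\widehat Y_\phi\to P$, the fibers are the homotopy fibers of the maps $Y_m\to P_m$. By Lemma \ref{lem:point}, these maps are $(r-r'+1)$-connected if $r'\ge1$, and $(r-1)$-connected if $r'=0$. In the second case $q$ is even, so $q\ge2$. In both cases the fibers are $(c-1)$-connected.

Next, $\widehat Y_\phi\to Y\times_MP$ is a pull-back of the restriction map
\[C([0,1]^2,\OO(n))\to C(\partial[0,1]^2,\OO(n)).\]
In exponential charts this is a bounded linear map with a bounded right inverse, so it is a local projection. The map $Y\times_MP\to P$ is a local projection by Lemma \ref{lem:split}(b). Hence so is $\widehat Y_\phi\to P$. Finally, $Y$ is locally compact and metrizable, and $\widehat Y_\phi$ is closed in $Y\times C([0,1]^2,\OO(n))$. Thus $\widehat Y_\phi$ is completely metrizable, and Lemma \ref{lem:flex}(d) completes the proof.\qed

\subsection{Sharpness}
\begin{proposition}\label{prop:sharp}
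Let $r\ge q\ge1$ have the same parity, and let $0\le d\le r-q+2$. There is a finite CW complex $M$ of dimension $d$ such that, for the constant Dirac structures $E=V=\R^r$ and $E'=V'=\R^q$, the map $\sigma$ is not $(r-q+2-d)$-connected.
\end{proposition}
\begin{proof}
Write $r-q=2k$. By Lemma \ref{lem:point} and Theorem \ref{th:stable}(b), $\sigma$ is identified with the map obtained by applying $\Map(M,\cdot)$ to $i\colon\OO(r)/\U(k)\to\OO/\U$. The rational cohomology ring of $\SO/\U$ is generated by the Chern classes, with the relations $c(t)c(-t)=1$ for $c(t)=\sum c_lt^l$. The solution $c(t)=e^t$ shows that $c_{k+1}\ne0$. On the other hand, $i^*c_{k+1}=0$.

If $d=2k+2$, let $M$ be the $d$-skeleton of $\SO/\U$. Its inclusion does not lift through $i$ up to homotopy, so $\sigma$ is not onto on $\pi_0$.

If $d\le2k+1$, take $M=S^d$. Since $i$ is not injective on $H^{2k+2}$, its $2k$-connected homotopy fiber $F$ has $\pi_{2k+1}(F)\ne0$. The homotopy fiber of $\sigma$ over a constant map is $\Map(S^d,F)$, which thus has non-trivial $\pi_{2k+1-d}$.
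\end{proof}

One might hope for a common generalization of (i) and (ii), assuming only $\dim\ran(E_m)\ge r$ and $\dim\ran(E'_m)\le q$. This is false, even for $d=0$, $q=2$ and arbitrarily large $r$.

\begin{example}
Let $M=\{1,2,\ldots,\infty\}$ be a convergent sequence. Let $S$ be a vector space of even dimension $r\geq 2$ with a non-degenerate bivector $\pi_S$, and let $\dim N=r+2$. Consider pairs $(\beta,\gamma)$ of bivectors on $N$, of norm at most one, with $\rk\beta\le2$ and $\rk\gamma\le r$. Choose a sequence $(\beta_k,\gamma_k)$ of such pairs which accumulates at every such pair. On $V=S\oplus N$ and $V'=N$ put
\[E_k=\Gr(\pi_k),\quad \pi_k=\pi_S\oplus\tfrac1k(\beta_k-\gamma_k),\qquad E'_k=\Gr(\tfrac1k\beta_k),\]
with the limiting values at $k=\infty$. Choose $\theta_k\colon S\to N$ with $(\theta_k)_*\pi_S=\frac1k\gamma_k$ and $\theta_k\to0$. Then $f_\pm=(\theta_k\pm I_N,0)$ are strong Dirac morphisms $E\da E'$. They have the same composition with the strong Dirac morphism $E'\da0$, so they are stably homotopic by Theorem \ref{th:stable}(c). We claim that they are not homotopic.

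Let $f=(\Theta_k,\om_k)$ be any element of $\Mor(E,E')$. Composing with $E'\da0$ shows that $E_k^{\om_k}\cap V=0$. So $E_k^{\om_k}$ is the graph of
\[(I-\pi_k\om_k)^{-1}\pi_k=T_k\pi_\infty+\tfrac1k(T_k)_*(\beta_k-\gamma_k)+O(k^{-2}),\]
where $T_k=(I-\pi_\infty\om_k)^{-1}$ for $k$ large or infinite. The image of this bivector under $\Theta_k$ is $\frac1k\beta_k$, and $T_k\pi_\infty$ has rank $r$. Put $L(f)=\Theta_\infty T_\infty|_N$. Multiplying by $k$ and passing to limits, we find
\[\rk\big(\beta-L(f)_*\beta+L(f)_*\gamma\big)\le r\]
for all pairs $(\beta,\gamma)$. By scaling, the norm condition may be dropped.

Suppose $L(f)$ is invertible. Any non-zero bivector on $N$ can be made non-degenerate by adding one of rank at most $r$. Hence $L(f)_*\beta=\beta$ for all $\beta$ of rank two, which gives $L(f)=\pm I$. The continuous function $L$ on $\Mor(E,E')$ therefore takes values in $\{I\}\sqcup\{-I\}\sqcup\{\det=0\}$. Since $L(f_\pm)=\pm I$, the claim follows.
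\end{example}

\begin{remark}
For non-trivial $G$, stabilization cannot be avoided in general. If $G=\U(1)$ and $M$ is a point, then $\Mor(E,E')$ is semi-algebraic and has finitely many components, whereas $KO_G^{-2}(M)$ is infinite.
\end{remark}

\section{Comparison with Dixmier-Douady bundles}\label{sec:dd}
\subsection{The Dirac-Dixmier-Douady functor}
Let $\A_{\OO(U)}$ be the Dixmier-Douady bundle of the tautological Dirac structure over $\OO(U)$, as in \cite[Section 6]{AM}. Any $h\in\cH_n(E)$ is a strong Dirac morphism $E\da p(h)$, and so gives a Morita isomorphism
\[\A(h)\colon\A_E\da p(h)^*\A_{\OO(U_n)}.\]
The factorization of Corollary \ref{cor:universal} takes the following form.

\begin{proposition}
Under the identifications $\A(j,0)$ and $\A(j',0)$, the Morita isomorphism associated to $f\colon E\da E'$ is 2-isomorphic to the transport of $\A_{\OO(U_n)}$ along the homotopy $\sigma(f)\colon M\times[0,1]\to\OO(U_n)$.
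\end{proposition}
\begin{proof}
Regard \eqref{eq:ht} as a single strong Dirac morphism over $M\times[0,1]$. Its Morita isomorphism restricts to $\A(h_t)$ at time $t$. Hence $\A(h_1)$ is 2-isomorphic to $\A(h_0)$ followed by the transport; see \cite[Section 3.4]{AM}. But $h_0=(j,0)$, and $\A(h_1)$ is 2-isomorphic to $\A(j',0)\circ\A(f)$ by \cite[Theorem 5.7]{AM}.
\end{proof}

\subsection{Low dimensions}
\begin{theorem}
Let $G$ be trivial, and let $M$ be a finite CW complex.
\begin{enumerate}
\item[(a)] Suppose $\dim M\le6$. A strong Dirac morphism $E\oplus\C^l\da E'$ exists for some $l$ if and only if $E,E'$ have the same parity and $\A_E,\A_{E'}$ are Morita isomorphic.
\item[(b)] If $\dim M\le7$, every Dixmier-Douady bundle over $M$ is Morita isomorphic to some $\A_E$.
\item[(c)] Over $S^7$ there are infinitely many Dirac structures of even parity with $\A_E$ Morita trivial, no two of which lie in the same component of $\D(S^7)$.
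\end{enumerate}
\end{theorem}
\begin{proof}
Take $n$ large. The parity and the Dixmier-Douady class $(x,y)$ of $\A_{\OO(n)}$ define a map
\[\OO(n)\to\Z_2\times K(\Z,3)\times K(\Z_2,1).\]
We claim that it is 7-connected. By \cite[Proposition 6.1]{AM}, adding a constant summand $\pm1$ to an orthogonal transformation does not change the Dixmier-Douady class. So it suffices to consider the identity component. By \cite[Proposition 6.2]{AM}, a result due to Atiyah and Segal, $y$ generates $H^1(\SO(n),\Z_2)$, and $x$ restricts to a generator of $H^3(\SO(3),\Z)$. Thus $x$ takes the value $\pm2$ on the double cover $S^3\to\SO(3)$, which represents twice a generator of $\pi_3\SO(n)$. The map is therefore an isomorphism on $\pi_1$ and $\pi_3$. The claim follows, since $\pi_k\SO(n)=0$ for $k=2,4,5,6$.

Consequently
\[KO^{-1}(M)\to H^0(M,\Z_2)\times H^3(M,\Z)\times H^1(M,\Z_2)\]
is bijective for $\dim M\le6$, and onto for $\dim M=7$. Now (a) and (b) follow from Corollary \ref{cor:complete} and the Dixmier-Douady theorem. For (c), use the Dirac structures $E_A$ with $A\colon S^7\to\SO(n)$ running through $\pi_7\SO(n)=\Z$.
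\end{proof}

\section{q-Hamiltonian $G$-spaces}\label{sec:qham}
\subsection{Twisted stable complex structures}
Let $(M,\om,\Phi)$ be a compact q-Hamiltonian $G$-space \cite{AMM}. By Bursztyn-Crainic \cite{BC}, $(\mathrm d\Phi,\om)$ is a strong Dirac morphism from $TM$ to the Cartan-Dirac structure $E_G$. In left trivialization, $E_G$ corresponds to $\Ad\colon G\to\OO(\g)$; see \cite[Section 7.2]{AM}.

The mapping torus of $-I$ on a bundle $V$ is the tensor product of $V$ with the M\"obius bundle. Hence $[V,-I]=\eta\cdot V$, where $\eta$ generates $KO^{-1}(\on{pt})$. The path $\sigma(\mathrm d\Phi,\om)$ thus gives the equality
\begin{equation}\label{eq:eta}
\eta\cdot TM=\Phi^*[\g,\Ad]\quad\text{in }KO_G^{-1}(M).
\end{equation}
The homotopy class of this path may be called the \emph{twisted stable complex structure} of $M$; compare the complex structures of \cite{LMS}. By Section \ref{sec:dd} it determines the twisted $\on{Spin}_c$-structure of \cite{AM}. By Theorem \ref{th:stable} it determines the Dirac morphism itself, up to stable homotopy.

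\begin{corollary}\label{cor:complex}
The bundle $TM\oplus W$ has an invariant complex structure, for some unitary representation $W$, if and only if $\Phi^*[\g,\Ad]=0$.
\end{corollary}
\begin{proof}
Strong Dirac morphisms $TM\oplus W\da0$ are the same as invariant non-degenerate 2-forms on this bundle. Use Corollary \ref{cor:complete} and \eqref{eq:eta}.
\end{proof}

\begin{remark}
Let $G$ be connected, with $l\ge1$ positive roots, and forget the action. Then $\dim M$ is even, and conjugacy classes have dimension at most $2l$. So Theorem \ref{th:range}(ii) applies to $TM\oplus\C^l$, with $r=\dim M+2l$ and $q=2l$. It shows that $\pi_0\Mor(TM\oplus\C^l,\Phi^*E_G)$ is already a torsor under $KO^{-2}(M)$.
\end{remark}

\begin{example}
The Cayley plane $F_4/\on{Spin}(9)$ is a conjugacy class in $F_4$. It is 7-connected, so its non-equivariant Dixmier-Douady classes vanish. On a projective line $S^8$, its tangent bundle represents a generator of $\widetilde{KO}(S^8)$, which is not stably complex. Hence the two sides of \eqref{eq:eta} restrict to a non-zero class on $S^8$. That is, $S^8\to F_4\xrightarrow{\Ad}\SO(52)$ generates $\pi_8\SO=\Z_2$.
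\end{example}

\subsection{Stiefel-Whitney classes}
For a bundle $V$ with an automorphism $A$, let $V_A\to M\times S^1$ be the mapping torus. Let $u$ generate $H^1(S^1,\Z_2)$, and define $y_k(A)\in H^k_G(M,\Z_2)$ by
\[w(V_A)/w(V)=1+u\sum_{k\ge0}y_k(A).\]
These classes depend only on $[V,A]$. Let $s_k$ be the $k$-th Newton polynomial. The formulas of \cite[Section 7.3]{AM} in degrees one and three have the following counterparts mod $2$ in all degrees.

\begin{corollary}
For all $k\ge1$, the equivariant Stiefel-Whitney classes of a compact q-Hamiltonian $G$-space satisfy
\[s_k(w_1(TM),\ldots,w_k(TM))=\Phi^*y_k(\Ad).\]
\end{corollary}
\begin{proof}
By \eqref{eq:eta}, the right side is $y_k(-I)$ for the bundle $TM$. Write $w(TM)=\prod(1+x_i)$ by the splitting principle. Since $u^2=0$,
\[\prod_i\frac{1+x_i+u}{1+x_i}=1+u\sum_{k\geq 0}\sum_ix_i^k.\qedhere\]
\end{proof}

\appendix
\section{Flexible maps}\label{app:flex}
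The following is a version, with a dimension bound, of Dold's section extension property \cite{Dold}.

\begin{definition}
A map $Z\to Y$ of metrizable spaces is \emph{$c$-flexible} if it has the following property. Let $X$ be a compact metric space with $\dim X\le c$, let $X\to Y$ be a map, and let $s$ be a lift to $Z$ defined near a closed, possibly empty, subset $A\subset X$. Then there is a lift over all of $X$ which agrees with $s$ on $A$.
\end{definition}

Replacing $A$ with a closed neighborhood, one can arrange agreement near $A$.

\begin{lemma}\label{lem:flex}
\begin{enumerate}
\item[(a)] Pull-backs and compositions of $c$-flexible maps are $c$-flexible.
\item[(b)] Flexibility is invariant under homotopy equivalences over $Y$.
\item[(c)] A map is $c$-flexible if it is so over a neighborhood of each point of $Y$.
\item[(d)] Let $Z$ be completely metrizable, and let $Z\to Y$ be an open surjection with $(c-1)$-connected fibers. Suppose each point of $Z$ has arbitrarily small neighborhoods whose intersection with every fiber is empty or $(c-1)$-connected. Then $Z\to Y$ is $c$-flexible.
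\end{enumerate}
\end{lemma}
\begin{proof}
(a) is clear from the definition.

(b) Let $Z'\to Y$ be flexible, let $u\colon Z\to Z'$ and $v\colon Z'\to Z$ be maps over $Y$, and let $H_t$ be a homotopy over $Y$ from $\on{id}$ to $vu$. Given $s$ on an open neighborhood of $A$, choose a closed neighborhood $B$ of $A$ inside its domain. Extend $us|_B$ to a lift $s'\colon X\to Z'$. Let $\chi\colon X\to[0,1]$ be continuous, equal to $0$ on $A$ and to $1$ outside the interior of $B$. The desired lift is $H_{\chi(x)}(s(x))$ on $B$, and $vs'(x)$ elsewhere.

(c) Cover $X$ by compact sets $X_1,\ldots,X_l$, such that $X_i$ has a compact neighborhood $X_i'$ mapping into one of the given neighborhoods. Suppose a lift has been constructed on an open neighborhood of $A\cup X_1\cup\dots\cup X_{i-1}$. Let $B$ be a smaller compact neighborhood of this set. Extend the lift from $B\cap X_i'$ to $X_i'$. Gluing gives a lift on $B\cup X_i'$, which is a neighborhood of $A\cup X_1\cup\dots\cup X_i$.

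(d) Michael's theorem \cite[Theorem 1.2]{Mic} applies to a lower semi-continuous map from a metric space $X$ with $\dim X\le c$ to the non-empty closed subsets of a complete metric space. It states that if the values are $(c-1)$-connected and equi-$LC^{c-1}$, then every continuous selection over a closed subset extends to $X$. Here equi-$LC^{c-1}$ means that each neighborhood $O$ of a point of one of the values contains a neighborhood $O'$ such that, for every value $F$, all spheres of dimension at most $c-1$ in $F\cap O'$ contract in $F\cap O$. Assign to $x\in X$ the fiber over its image in $Y$. This is lower semi-continuous because $Z\to Y$ is open, and the other conditions hold by assumption.
\end{proof}

For a map $\phi\colon Z\to P$ of spaces over $M$, let $\widehat Z_\phi$ be the space of pairs $(z,H)$, where $H$ is a path in a fiber of $P\to M$ starting at $\phi(z)$. It maps to $P$ by $(z,H)\mapsto H(1)$. A homotopy of $\phi$ over $M$ changes $\widehat Z_\phi$ by a homotopy equivalence over $P$, given by concatenation of paths.

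\begin{lemma}\label{lem:sections}
If $\widehat Z_\phi\to P$ is $c$-flexible and $\dim M\le d$, then the map of section spaces $\Gamma(Z)\to\Gamma(P)$ is $(c-d)$-connected.
\end{lemma}
\begin{proof}
Let $0\le k\le c-d$, and suppose $\gamma\colon D^k\to\Gamma(P)$ has a given lift to $\Gamma(Z)$ over $\partial D^k$. After a homotopy relative to $\partial D^k$, we may assume that $\gamma$ is radially constant near the boundary. Using constant paths, we get a lift of $\gamma\colon M\times D^k\to P$ to $\widehat Z_\phi$ near $M\times\partial D^k$. Since $\dim(M\times D^k)\le c$, there is a global lift with the same boundary values. It consists of a map $f\colon D^k\to\Gamma(Z)$ extending the given one, and a homotopy from $\phi f$ to $\gamma$ relative to $\partial D^k$.
\end{proof}

\section{Linear Poisson maps}
Let $s\ge e\ge0$ be even, and let $J$ be the standard complex structure on $\R^s$. For a real $s\times n$ matrix $x$, put $\mu(x)=x^\top Jx$. Let $Y_e$ be the space of skew-symmetric $n\times n$ matrices of rank at most $e$.

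\begin{lemma}\label{lem:mu}
The map $\mu\colon\mu^{-1}(Y_e)\to Y_e$ is $(s-e+1)$-flexible.
\end{lemma}
\begin{proof}
The map is onto, by the normal form of skew-symmetric matrices. It need not be open, so we first retract onto the minimal vectors for the action of $\on{Sp}(s,\R)$. The retraction is that of \cite{Nee,RS}, and the convergence argument is the one of Duistermaat explained in \cite{Ler}.

The matrix $b(x)=xx^\top+Jxx^\top J$ is symmetric and anticommutes with $J$. Put $\psi(x)=\on{tr}\,b(x)^2$, and let $\cM=\psi^{-1}(0)$. This is the set of $x$ such that $xx^\top$ commutes with $J$. One has $\nabla\psi=8bx$, and
\[\mathrm d\mu_x(bx)=x^\top(bJ+Jb)x=0.\]
So the flow $x_t$ of $-\nabla\psi$ preserves $\mu$. By Euler's identity, $\frac{\mathrm d}{\mathrm dt}|x_t|^2=-8\psi(x_t)$. Hence the flow preserves balls around the origin, all critical points of $\psi$ lie in $\cM$, and $\psi(x_t)\le|x_0|^2/(8t)$.

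On a fixed ball, the \L ojasiewicz inequality gives $|\nabla\psi|\ge C\psi^a$ for some $C>0$ and $0<a<1$. Therefore
\[-\tfrac{\mathrm d}{\mathrm dt}\,\psi(x_t)^{1-a}\ge C(1-a)\,|\dot x_t|.\]
The length of the trajectory after time $t$ is thus $O(t^{a-1})$, uniformly on the ball. It follows that the flow extends continuously to $t=\infty$, as a deformation retraction onto $\cM$ preserving $\mu$. By Lemma \ref{lem:flex}(b) it suffices to treat $\cM_e=\cM\cap\mu^{-1}(Y_e)$, which still maps onto $Y_e$.

For $x\in\cM$ we have $\mu(x)^\top\mu(x)=(x^\top x)^2$. So $\mu(x)$ determines $x^\top x$, and hence the Hermitian Gram matrix of the columns of $x$ in $\C^{s/2}$. Thus $\mu|_\cM$ is proper, and its fibers are the orbits of $K=\U(s/2)$. Consequently $\cM_e/K\to Y_e$ is a homeomorphism, and $\cM_e\to Y_e$ is open.

The range of $x\in\cM_e$ is a complex subspace, of real dimension $\rk\mu(x)\le e$. The stabilizer $K_x$ is the unitary group of its orthogonal complement, which has complex dimension at least $(s-e)/2$. Since $\U(l)/\U(l')$ is $2l'$-connected, all orbits in $\cM_e$ are $(s-e)$-connected.

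By the slice theorem, $x$ has arbitrarily small neighborhoods $D\times B$ in the space of matrices, where $D$ is a disk in $K$ transverse to $K_x$, and $B$ is a $K_x$-invariant slice. An orbit in $\cM_e$ which meets this neighborhood does so in $D\times K_x/K_y$, for some $y\in B\cap\cM_e$. This is again $(s-e)$-connected. Now apply Lemma \ref{lem:flex}(d).
\end{proof}

\begin{proposition}\label{prop:poisson}
Let $N,N'$ be vector bundles over a metrizable space $Y$, with bivectors $\pi,\pi'$. Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $\rk\pi\ge s$ everywhere, and $\rk N'\le e+1$;
\item[(ii)] $\rk\pi=s$ and $\rk\pi'\le e$ everywhere.
\end{enumerate}
Then $\{\theta\in\on{Hom}(N,N')\mid\theta_*\pi=\pi'\}\to Y$ is $(s-e+1)$-flexible.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:flex}(c) we may work locally on $Y$. Trivialize $N'$, and choose a rank $s$ sub-bundle of $N^*$ on which $\pi$ is non-degenerate, together with a symplectic frame. Taking its $\pi$-orthogonal complement gives splittings $N=\R^s\oplus T$ and $\pi=J\oplus\pi_T$. For $\theta=(x^\top,\theta_T)$, the equation becomes
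\[\mu(x)=\pi'-(\theta_T)_*\pi_T.\]
The right side lies in $Y_e$. In case (i) this holds because its rank is even and at most $e+1$. In case (ii) it holds because $\pi_T=0$. So our map is a pull-back of the map in Lemma \ref{lem:mu}, followed by the vector bundle projection $\on{Hom}(T,N')\to Y$. The latter is a homotopy equivalence over $Y$. Lemma \ref{lem:flex}(a),(b) completes the proof.
\end{proof}

\end{document}
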